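\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\iT}{\int_0^T}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\ye}{y_\eps}
\newcommand{\ze}{z_\eps}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dist}{dist}
\setkomafont{title}{\normalfont\Large}
\title{Generalized solutions to Keller--Segel systems whose logistic damping is sparse or absent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
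\maketitle

\begin{abstract}
\noindent We study the global solvability of
\[
\begin{cases}u_t=\Delta u-\nabla\cdot(u\nabla v)+\lambda(x)u-\mu(x)u^\kappa,\\ v_t=\Delta v-v+u\end{cases}
\]
in smooth bounded domains of $\R^n$, for $\kappa>1$, $\mu\ge0$ and integrable initial densities. We replace the hypotheses of Yan and Fuest by a thickness condition on $\mu$. In every dimension it holds if $\int\mu^{-s}<\infty$ for some $s>\frac1{\kappa-1}$, and it also admits coefficients that vanish outside a set of arbitrarily small measure. In the radial setting with $n\ge3$, no condition is needed: all $\kappa>1$ and all $\mu\ge0$, including $\mu\equiv0$, are allowed. In both results $u$ lies in a space-time $L^p$ space with $p>1$, and the second equation contains no singular measure. Our solutions are solutions in the exact sense of Yan and Fuest whenever $\nabla v\in L^2$. We prove this for a strictly larger class of coefficients than theirs in every dimension, and for all radial data if $n=3$.
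\end{abstract}

\section{Introduction}
Logistic sources enter chemotaxis models as a description of birth and overcrowding. When the environment is heterogeneous, overcrowding may have little or no effect in parts of the habitat, and cells can aggregate there. We ask how much damping is needed to obtain global solutions with integrable density for
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v)+\lambda(x)u-\mu(x)u^\kappa&\text{in }\Omega\times(0,\infty),\\
v_t=\Delta v-v+u&\text{in }\Omega\times(0,\infty),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0,\ v(\cdot,0)=v_0&\text{in }\Omega.
\end{cases}
\end{equation}
Throughout, $\Omega\subset\R^n$, $n\ge2$, is a smooth bounded domain, and
\begin{equation}\label{standing}
\kappa>1,\quad \lambda,\mu\text{ are H\"older continuous on }\Ob,\quad \mu\ge0,\quad 0\le u_0\in L^1(\Omega),\quad 0\le v_0\in L^\infty(\Omega).
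\end{equation}

Classical solutions need not be global. For $n\ge3$ they can blow up in the absence of sources \cite{W13} and, by a recent result, also under damping with $\kappa<\frac n{n-1}$ \cite{B26}. Working with Winkler's logarithmic supersolutions \cite{W15}, Yan and Fuest \cite[Theorem~1.1]{YF} obtained global generalized solutions if, for some $s>0$,
\begin{equation}\label{YF}
\io\mu^{-s}<\infty\quad\text{and}\quad
\kappa>\max\Big\{\frac{2n(s+1)}{(n+2)s},\min\Big\{\frac{2(n-1)s+n}{ns},\frac{2(n+2)s+2n}{(n+4)s}\Big\}\Big\}.
\end{equation}
For constant $\mu>0$ this extends \cite{W19} and amounts to
\[
\kappa>p_n:=\min\Big\{\frac{2n-2}n,\frac{2n+4}{n+4}\Big\}.
\]

Winkler \cite{W23} reached arbitrary superlinear damping that does not depend on $x$. His solution concept, refined by Fuest \cite{F23}, imposes the supersolution property on functions of both $u$ and $v$. Ding and Lankeit \cite{DL} kept the logarithmic concept for all $\kappa>1$ in a planar chemotaxis--fluid system. In these works, uniform integrability of $u$ comes from the damping alone. For \eqref{P} that mechanism needs $\mu^{-1/(\kappa-1)}\in L^1(\Omega)$, since otherwise bounds for $\io u$ and $\io\mu u^\kappa$ permit concentration.

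Without sources, Zhigun \cite{Z} constructed global supersolutions in all dimensions, at the price of an additional measure in the second equation, and Winkler \cite{W20} continued radial solutions past blow-up in a renormalized sense. For the radial parabolic--elliptic system with $n\ge3$, Fl\"uchter \cite{Fl} studies continuations that carry a persistent Dirac mass.

\paragraph{Main results.}
We use the concept of \cite{YF} with one term integrated by parts, so that $\nabla v$ need not be square integrable (Definition~\ref{def}). If $\nabla v\in L^2_\loc(\Ob\times[0,\infty))$, our solutions satisfy \cite[Definition~2.1]{YF} literally.

Our first result only asks that most small balls contain a portion on which $\mu$ is not too small. For $p\in[1,2)$, we say that \emph{$(\mathrm H_p)$ holds} if there are $\alpha>0$ and $\beta\in(0,2)$ with
\begin{equation}\label{H1}
\alpha+\beta<(2-\beta)(\kappa-p)
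\end{equation}
such that, with $G_r:=\{x\in\Omega:\mu(x)\ge r^\alpha\}$,
\begin{equation}\label{H2}
E_r:=\{x\in\Omega:|G_r\cap B_r(x)|<r^{n+\beta}\}\quad\text{satisfies}\quad|E_r|=O(r^{2p})\quad\text{as }r\searrow0.
\end{equation}

\begin{thm}\label{T1}
Assume \eqref{standing} and $(\mathrm H_1)$. Then \eqref{P} has a global generalized solution in the sense of Definition~\ref{def}. If moreover $(\mathrm H_{p_n})$ or \eqref{YF} holds, it is also a global generalized solution in the sense of \cite{YF}.
\end{thm}

Since $p_2=1$, the additional assumption is void in the plane.

\begin{rem}\label{ex}
Let $p\in[1,2)$ and $\kappa>p$. The following examples use that, for $x\in\Omega$ and small $r$, the set $\Omega\cap B_r(x)$ contains a ball of radius $cr$, where $c=c(\Omega)>0$.

(i) \emph{If $\io\mu^{-s}<\infty$ and $\kappa>p(1+\frac1s)$, then $(\mathrm H_p)$ holds.} Take $\alpha=2p/s$ and $\beta$ small. For small $r$ and $x\in E_r$, the set $\Omega\setminus G_r$ fills a fixed fraction of $B_r(x)$. By Fubini's theorem and Chebyshev's inequality, $|E_r|\le C|\Omega\setminus G_r|\le Cr^{2p}$. Thus the dimension-free condition $\kappa>1+\frac1s$ suffices for existence. It follows from \eqref{YF}, so Theorem~\ref{T1} contains \cite[Theorem~1.1]{YF}.

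(ii) \emph{If $\mu\ge c\dist(\cdot,Z)^{a}$ for a compact $C^1$ hypersurface $Z$, with $c>0$ and $0<a<2(\kappa-p)$, then $(\mathrm H_p)$ holds.} Take $\alpha\in(a,2(\kappa-p))$ and $\beta$ small. Then $|(\Omega\setminus G_r)\cap B_r(x)|\le Cr^{n-1+\alpha/a}$, so $E_r=\emptyset$ for small $r$. For example, let $0\in\Omega\subset\R^3$, $\kappa=2$ and $\mu=|x_1|^a$. Condition \eqref{YF} requires $a<\frac23$, and the damping alone prevents concentration only if $a<1$. We obtain solutions in the sense of \cite{YF} for $a<\frac43$, and in the sense of Definition~\ref{def} for $a<2$.

(iii) \emph{Condition $(\mathrm H_p)$ allows $|\{\mu>0\}|$ to be arbitrarily small.} Fix $\alpha,\beta\in(0,1)$ satisfying \eqref{H1} and put
\[
\rho_j:=2^{-j(1+\frac\beta{2n})},\qquad U:=\bigcup_{j\ge j_0}\ \bigcup_{\xi\in2^{-j}\mathbb Z^n}B_{\rho_j}(\xi),\qquad\mu:=\dist(\cdot,\R^n\setminus U)^{\alpha/2}
\]
with $j_0$ large. Then $|U\cap\Omega|\le C2^{-j_0\beta/2}$. For small $r$, each $\Omega\cap B_r(x)$ contains one of the balls $B_{\rho_j/2}(\xi)$ with $2^{-j}$ comparable to $r$. This ball lies in $G_r$ and has measure at least $r^{n+\beta}$, so $E_r=\emptyset$. Here $\io\mu^{-s}=\infty$ for all $s>0$. Taking $p=p_n$ shows that Theorem~\ref{T1} goes beyond \cite{YF} in every dimension, within the solution class used there.
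\end{rem}

Under radial symmetry, damping is not needed at all.

\begin{thm}\label{T2}
Let $n\ge3$ and $\Omega=B_R(0)$. Assume \eqref{standing} with radially symmetric $\lambda,\mu,u_0,v_0$. Then \eqref{P} has a radial global generalized solution in the sense of Definition~\ref{def}, which solves the equations and boundary conditions classically in $(\Ob\setminus\{0\})\times(0,\infty)$. If $n=3$, it is also a global generalized solution in the sense of \cite{YF}.
\end{thm}

\begin{rem}
For radial data and $\mu=|x|^a$, Theorem~\ref{T2} admits all $a\ge0$ and all $\kappa>1$, whereas \eqref{YF} requires $a<2$ when $\kappa=2$. It also covers the classical system $\lambda\equiv\mu\equiv0$. As in \cite{YF,W23,F23}, the mass balance is an inequality, so mass may be absorbed at the singularity.

The natural complete statement would be existence under \eqref{standing} alone, without symmetry. We do not prove this. We also do not decide whether $\nabla v$ is square integrable outside the stated cases.
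\end{rem}

\paragraph{Main ideas.}
Both theorems reduce to a space-time $L^p$ bound for $u$ with \emph{some} $p>1$. Maximal regularity then controls $\Delta v$, up to the contribution of $v_0$, and this can replace the $L^2$ bound for $\nabla v$ in the logarithmic estimate (Lemma~\ref{limit}).

For Theorem~\ref{T1}, testing with a negative power bounds $\iint(u+1)^{q-3}|\nabla u|^2$ by $\iint(u+1)^q$. A Poincar\'e inequality on thick sets, used at a different length scale for each level of $u$, gives the reverse bound with a small constant (Lemma~\ref{func}). In this way diffusion passes the damping on to places where $\mu$ vanishes.

For Theorem~\ref{T2} we use three classical tools: the mass accumulation function \cite{JL}, its moments \cite{N,W18} and the free energy \cite{NSY}. The usual free energy is unsuitable, because removing cells where $v$ is large raises it by an uncontrolled amount. We therefore insert a weight $|x|^b$ \emph{after} rewriting $\int uv$ in terms of the accumulated mass. For $b>n-2$ removal then has bounded cost, and for $b<n$ the new quadratic term has a good sign (Lemma~\ref{energy}). The resulting dissipation controls the error in a moment identity, which shows that mass cannot linger near the origin.

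\section{Solution concept and regularized problems}
Let $(e^{t\Delta})_{t\ge0}$ be the Neumann heat semigroup, and put
\[
\Psi(\xi):=\ln(\xi+1)-\frac\xi{\xi+1},\qquad\text{so that}\qquad\nabla\Psi(u)=\frac u{u+1}\nabla\ln(u+1).
\]

\begin{defn}\label{def}
A pair $(u,v)$ of nonnegative functions is a \emph{global generalized solution} of \eqref{P} if there is $p>1$ such that the following holds, with $\ell:=\ln(u+1)$, $y:=e^{t(\Delta-1)}v_0$ and $z:=v-y$.

(a) For all $T>0$ we have $u\in L^p$, $\mu u^\kappa\in L^1$, $\nabla\ell\in L^2$ and $z\in W^{2,1}_p$ on $\Omega\times(0,T)$. Moreover, $z_t=\Delta z-z+u$ a.e., $\partial_\nu z=0$ and $z(\cdot,0)=0$.

(b) For a.e.\ $T>0$, $\io u(\cdot,T)\le\io u_0+\iT\io(\lambda u-\mu u^\kappa)$.

(c) For all nonnegative $\varphi\in C_c^\infty(\Ob\times[0,\infty))$,
\begin{equation}\label{log}
\begin{split}
-\int_0^\infty\!\!\io\ell\varphi_t-\io\ln(u_0+1)\varphi(\cdot,0)
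&\ge\int_0^\infty\!\!\io\Big(|\nabla\ell|^2\varphi-\nabla\ell\cdot\nabla\varphi+\frac u{u+1}\nabla v\cdot\nabla\varphi\Big)\\
&\quad-\int_0^\infty\mathcal B(\varphi)+\int_0^\infty\!\!\io\frac{\lambda u-\mu u^\kappa}{u+1}\varphi,
\end{split}
\end{equation}
where $\mathcal B(\varphi):=\io\varphi\nabla\Psi(u)\cdot\nabla y-\io\Psi(u)(\varphi\Delta z+\nabla\varphi\cdot\nabla z)$.
\end{defn}

\begin{rem}\label{same}
All integrals exist, because on $\Omega\times(0,T)$ we have $\nabla y\in L^2$ and $\Psi(u)\in L^k$ for all $k<\infty$. Suppose that also $\nabla v\in L^2_\loc(\Ob\times[0,\infty))$. For a.e.\ $t$, the identity $\io\nabla\psi\cdot\nabla z=-\io\psi\Delta z$ then extends by density to all $\psi\in W^{1,2}(\Omega)\cap L^{p/(p-1)}(\Omega)$. The choice $\psi=\Psi(u)\varphi$ gives
\[
\mathcal B(\varphi)=\io\frac u{u+1}(\nabla\ell\cdot\nabla v)\varphi .
\]
So \eqref{log} is the supersolution inequality of \cite[Definition~2.1]{YF}. The other requirements there follow from (a) and (b).
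\end{rem}

We use two linear facts. First, by \cite[Lemma~1.3]{W10}, for $1\le k\le m\le\infty$, $j\in\{0,1\}$ and $0<t<T$,
\begin{equation}\label{semi}
\|\nabla^je^{t\Delta}\psi\|_{L^m(\Omega)}\le C(T)\,t^{-\frac j2-\frac n2(\frac1k-\frac1m)}\|\psi\|_{L^k(\Omega)}.
\end{equation}
Second, by maximal regularity \cite{HP}, for $1<q<\infty$ the solution of $\zeta_t=\Delta\zeta-\zeta+g$, $\partial_\nu\zeta=0$, $\zeta(\cdot,0)=0$ satisfies
\begin{equation}\label{MR}
\|\zeta\|_{W^{2,1}_q(\Omega\times(0,T))}\le C(q,T)\|g\|_{L^q(\Omega\times(0,T))}.
\end{equation}

We regularize by absorption, so that concentrated mass is removed. For $\eps\in(0,1)$, consider
\begin{equation}\label{Pe}
\begin{cases}
u_{\eps t}=\Delta\ue-\nabla\cdot(\ue\nabla\ve)+f_\eps,\qquad f_\eps:=\lambda\ue-\mu\ue^\kappa-\eps\ue^{n+3},\\
v_{\eps t}=\Delta\ve-\ve+\ue,\\
\partial_\nu\ue=\partial_\nu\ve=0,\qquad\ue(\cdot,0)=e^{\eps\Delta}u_0+\eps,\qquad\ve(\cdot,0)=e^{\eps\Delta}v_0.
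\end{cases}
\end{equation}
Write $\ye:=e^{t(\Delta-1)}\ve(\cdot,0)$ and $\ze:=\ve-\ye$. Constants $c,c_i,C>0$ may depend on $T$, the data and fixed exponents, but not on $\eps$ or $t\in(0,T)$.

\begin{lem}\label{basic}
Problem \eqref{Pe} has a unique global classical solution, and $\ue>0$, $\ye,\ze\ge0$. For $T>0$ and $1\le k<\frac n{n-1}$,
\begin{equation}\label{mass}
\sup_{(0,T)}\io\ue+\iT\io(\mu\ue^\kappa+\eps\ue^{n+3}+|f_\eps|)\le C
\end{equation}
and
\begin{equation}\label{lin}
\|\nabla\ye(\cdot,t)\|_{L^\infty(\Omega)}\le Ct^{-1/2},\qquad\|\ze(\cdot,t)\|_{W^{1,k}(\Omega)}\le C\qquad\text{for }t\in(0,T).
\end{equation}
\end{lem}
\begin{proof}
The standard contraction argument (see \cite[Theorem~3.1]{HW}) gives a unique local solution, which can be continued as long as $\ue$ is bounded. The signs follow from the maximum principle. On the existence interval, integrating the first equation and applying Gr\"onwall's lemma gives \eqref{mass}. Then \eqref{lin} follows from \eqref{semi} and Duhamel's formula.

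Now fix $\eps$. By \eqref{mass}, $\ue\in L^{n+3}$ in space-time on bounded time intervals. Since $(\frac12+\frac n{2(n+3)})\frac{n+3}{n+2}<1$, \eqref{semi} shows that $\nabla\ve$ is bounded there. The dual of \eqref{semi} with $j=k=1$ and $m=\frac{2n}{2n-1}$, together with $f_\eps\le C\ue$, yields
\[
\|\ue(\cdot,t)\|_{L^\infty(\Omega)}\le C_\eps+C_\eps\int_0^t(t-\tau)^{-3/4}\|\ue(\cdot,\tau)\|_{L^\infty(\Omega)}\,\mathrm d\tau.
\]
The singular Gr\"onwall lemma excludes blow-up.
\end{proof}

Time weights will be removed as follows. If $q>1$, $\theta\in(0,1)$ and $0<\delta<\frac{1-\theta}\theta$, then H\"older's inequality and \eqref{mass} give
\begin{equation}\label{unweight}
\iT\io\ue^{1+\theta(q-1)}\le\Big(\iT t^\delta\io\ue^q\Big)^\theta\Big(\iT t^{-\frac{\delta\theta}{1-\theta}}\io\ue\Big)^{1-\theta}\le C\Big(\iT t^\delta\io\ue^q\Big)^\theta.
\end{equation}

\section{A priori estimates in general domains}
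We first turn the thickness condition into a functional inequality.

\begin{lem}\label{func}
Assume $(\mathrm H_p)$. There is $q\in(p,2)$ such that for all $\eta>0$ and all $w\in C^1(\Ob)$ with $w\ge1$,
\[
\io w^q\le\eta\io w^{q-3}|\nabla w|^2+C(\eta)\Big(1+\io\mu w^\kappa\Big).
\]
\end{lem}
\begin{proof}
Let $\psi\in W^{1,2}(\Omega)$. Subtract its mean and extend the result to $\tilde\psi\in W^{1,2}(\R^n)$ with $\|\nabla\tilde\psi\|_{L^2(\R^n)}\le C\|\nabla\psi\|_{L^2(\Omega)}$. From $\|\tilde\psi(\cdot+h)-\tilde\psi\|_{L^2}\le|h|\|\nabla\tilde\psi\|_{L^2}$ we get
\[
\io\int_{\Omega\cap B_r(x)}|\psi(x)-\psi(x')|^2\,\mathrm dx'\,\mathrm dx\le Cr^{n+2}\io|\nabla\psi|^2.
\]
For $x\notin E_r$, average $\psi(x)^2\le2|\psi(x)-\psi(x')|^2+2\psi(x')^2$ over $x'\in G_r\cap B_r(x)$. Integrating in $x$ and using $\mu\ge r^\alpha$ on $G_r$, we obtain
\begin{equation}\label{poinc}
\int_{\Omega\setminus E_r}\psi^2\le Cr^{2-\beta}\io|\nabla\psi|^2+Cr^{-\alpha-\beta}\io\mu\psi^2.
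\end{equation}

By \eqref{H1} there is $\gamma>\frac1{2-\beta}>\frac12$ with $\gamma(\alpha+\beta)<\kappa-p$. Choose $q\in(p,2)$ with $q<2p\gamma$ and $\gamma(\alpha+\beta)<\kappa-q$. For large $L$, apply \eqref{poinc} with $r=L^{-\gamma}$ and $\psi=\min\{(w/L-1)_+,1\}$. Since $\psi^2\le(w/L)^\kappa$, this and \eqref{H2} yield
\[
L^q|\{w\ge2L\}|\le CL^{q-2p\gamma}+CL^{1-\gamma(2-\beta)}\int_{\{L<w<2L\}}w^{q-3}|\nabla w|^2+CL^{q-\kappa+\gamma(\alpha+\beta)}\io\mu w^\kappa.
\]
All three exponents of $L$ on the right are negative. We insert this, with $L=2^j$, into
\[
\io w^q\le2^{(j_0+1)q}|\Omega|+4^q\sum_{j\ge j_0}2^{jq}|\{w\ge2^{j+1}\}|
\]
and take $j_0=j_0(\eta)$ large.
\end{proof}

The equations provide an inequality in the opposite direction, and the two together close.

\begin{lem}\label{Lp}
Assume $(\mathrm H_p)$. There is $\tilde p\in(p,2)$ such that $(\ue)$ is bounded in $L^{\tilde p}(\Omega\times(0,T))$ for every $T>0$.
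\end{lem}
\begin{proof}
Take $q$ from Lemma~\ref{func}. Fix $\tilde p\in(p,q)$, $\theta:=\frac{\tilde p-1}{q-1}$ and $0<\delta<\min\{q-1,\frac{1-\theta}\theta\}$.

We need a time-weighted form of \eqref{MR}, a special case of \cite{PS}. The function $t^{\delta/q}\ze$ solves the problem in \eqref{MR} with $g=t^{\delta/q}\ue+\frac\delta qt^{\delta/q-1}\ze$. We have $\|\ze(\cdot,t)\|_{L^q}\le\int_0^t\|\ue\|_{L^q}$, and Hardy's inequality applies because $\delta<q-1$. Hence
\begin{equation}\label{wMR}
\iT t^\delta\io|\Delta\ze|^q\le C\iT t^\delta\io\ue^q.
\end{equation}

Put $w:=\ue+1$ and $\Phi(\xi):=\int_0^\xi\tau(\tau+1)^{q-3}\,\mathrm d\tau\le\frac{(\xi+1)^{q-1}}{q-1}$. Testing the first equation with $w^{q-2}$ gives
\[
\frac1{q-1}\ddt\io w^{q-1}=(2-q)\io\Big(w^{q-3}|\nabla w|^2-\ue w^{q-3}\nabla w\cdot\nabla\ye+\Phi(\ue)\Delta\ze\Big)+\io w^{q-2}f_\eps.
\]
By \eqref{mass} and \eqref{lin}, $\io w^{q-1}|\nabla\ye|^2\le C/t$. Young's inequality therefore shows that
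\[
\frac{2-q}2\io w^{q-3}|\nabla w|^2\le\frac1{q-1}\ddt\io w^{q-1}+C\io(w^q+|\Delta\ze|^q)+\frac Ct+\io|f_\eps|.
\]
Multiply by $t^\delta$ and integrate. Since $\iT t^\delta\ddt\io w^{q-1}\le T^\delta\io w^{q-1}(\cdot,T)\le C$, \eqref{wMR} and \eqref{mass} give
\[
\iT t^\delta\io w^{q-3}|\nabla w|^2\le c_1\iT t^\delta\io w^q+C.
\]
The integral on the right is finite for each $\eps$. Lemma~\ref{func} with $\eta=\frac1{2c_1}$ and \eqref{mass} thus imply $\iT t^\delta\io w^q\le C$. We conclude by \eqref{unweight}.
\end{proof}

The next lemma is linear in nature. Under \eqref{YF} it corresponds to \cite[Lemma~3.5]{YF}.

\begin{lem}\label{grad}
If $(\mathrm H_{p_n})$ or \eqref{YF} holds, then $\iT\io|\nabla\ze|^2\le C$ for every $T>0$.
\end{lem}
\begin{proof}
It suffices to bound $(\ue)$ in $L^k((0,T);L^m(\Omega))$ for some
\begin{equation}\label{km}
k,m\in(1,2]\qquad\text{with}\qquad\frac2k+\frac nm<\frac{n+4}2.
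\end{equation}
Indeed, testing the equation for $\ze$ with $\ze$ and using \eqref{semi} gives
\[
\iT\io|\nabla\ze|^2\le\iT\io\ue\ze\le C\iT\!\!\int_0^t(t-\tau)^{\frac n2-\frac nm}\|\ue(\cdot,t)\|_{L^m}\|\ue(\cdot,\tau)\|_{L^m}\,\mathrm d\tau\,\mathrm dt.
\]
By \eqref{km} the kernel lies in $L^{k/(2k-2)}((0,T))$, so Young's convolution inequality applies.

Under $(\mathrm H_{p_n})$, take $\tilde p>p_n$ from Lemma~\ref{Lp}. If $\tilde p>\frac{2n+4}{n+4}$, use $k=m=\tilde p$. If $\tilde p>\frac{2n-2}n$, interpolate with \eqref{mass} and use $k=2$, $m=\frac2{3-\tilde p}$.

Under \eqref{YF}, let $p:=\frac{\kappa s}{s+1}>\frac{2n}{n+2}$. H\"older's inequality gives $\|\ue\|_{L^p}^\kappa\le(\io\mu^{-s})^{1/s}\io\mu\ue^\kappa$, so $(\ue)$ is bounded in $L^\kappa((0,T);L^p(\Omega))$. If $\kappa\ge2$, use $k=2$, $m=\min\{p,2\}$. If $\kappa<2$, we may take $(k,m)=(\kappa,p)$ or, by interpolation with \eqref{mass}, $k=2$ and $\frac1m=1-\frac\kappa2+\frac{s+1}{2s}$. For these choices \eqref{km} reads $\kappa>\frac{2(n+2)s+2n}{(n+4)s}$ and $\kappa>\frac{2(n-1)s+n}{ns}$, respectively. One of the two holds by \eqref{YF}.
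\end{proof}

\section{A priori estimates in the radial setting}
Assume the hypotheses of Theorem~\ref{T2}. By uniqueness, the solutions of \eqref{Pe} are radial. In this section we drop the index $\eps$, write $r=|x|$ and let $\int$ stand for $\int_0^R\dots\mathrm dr$. Fix $T>0$ and
\[
b\in(n-2,n).
\]
Put $h:=z_t+z$, $J:=r^{n-1}(u_r-uv_r)$ and
\[
M:=\int_0^r\rho^{n-1}u\,\mathrm d\rho,\qquad P:=\int_0^r\rho^{n-1}h\,\mathrm d\rho,\qquad F:=\int_0^r\rho^{n-1}f\,\mathrm d\rho.
\]
With $m(t):=M(R,t)$, the equations become
\begin{equation}\label{rad}
M_t=J+F,\qquad P=M+r^{n-1}z_r,\qquad J(R,t)=0,\qquad P(R,t)=m(t).
\end{equation}
For fixed $\eps$ and $t>0$, the functions $M,P,J$ are $O(r^n)$, so no boundary terms arise at $r=0$ below. Also, $z_{rt}$ is continuous for $t>0$ by Schauder theory.

Let $\phi(t):=\int r^{n-1}|f|$. Lemma~\ref{basic} gives
\begin{equation}\label{radbasic}
0\le M\le C,\qquad|F|\le\phi,\qquad\iT\phi\,\mathrm dt\le C,\qquad0\le z(R,t)\le C,\qquad\int r^b|z_r|\le C.
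\end{equation}
The last bound follows from \eqref{lin} and H\"older's inequality: as $b>n-2$, we have $|x|^{b+1-n}\in L^{k'}(\Omega)$ for some $k'>n$.

The quantities to be estimated are
\begin{gather*}
D_1:=\int r^{b+1-n}\frac{J^2}u,\qquad D_2:=\int r^{b+n-1}h^2,\qquad D_3:=\int r^{b-n-1}P^2,\\
\Lambda:=\frac1t+D_1+D_2+D_3,\qquad X:=\int r^{b-n-1}M^2.
\end{gather*}
Note that $\Lambda\ge1/T$. We begin by showing that the lower order terms are sublinear in $\Lambda+X$.

\begin{lem}\label{point}
For $r\in(0,R]$ and $t\in(0,T)$,
\begin{equation}\label{pw}
r^{n-1}(|z_r|+|v_r|)+r^{2n-2}u\le C\Lambda^{1/2}.
\end{equation}
Moreover, there is $\sigma=\sigma(n,b)\in(0,\frac1{2n-2})$ such that
\begin{equation}\label{Y}
Y:=\int(r^{n-1}+r^{b+n-3})(1+u^{1+\sigma})\le C\Lambda^{1/8}(1+X)^{1/2}.
\end{equation}
\end{lem}
\begin{proof}
Since $b<n$, the Cauchy--Schwarz inequality gives $|P|\le CD_2^{1/2}$. With \eqref{rad} and \eqref{lin}, this bounds $r^{n-1}z_r$ and $r^{n-1}v_r$ as claimed. Next,
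\[
(r^{2n-2}u)_r=(2n-2)r^{2n-3}u+r^{n-1}J+(r^{n-1}u)(r^{n-1}v_r),
\]
and $\int r^{n-1}|J|\le D_1^{1/2}(\int r^{3n-3-b}u)^{1/2}\le CD_1^{1/2}$. Integrating from $0$ proves \eqref{pw}.

Let $\omega:=\frac{n-b}2\in(0,1)$. As $M$ is nondecreasing in $r$, we have $X\ge M(r,t)^2\int_r^{2r}\rho^{-2\omega-1}\,\mathrm d\rho$ for $r\le R/2$. Therefore
\[
M\le C(1+X)^{1/2}r^\omega\qquad\text{on }(0,R].
\]
Since $n\ge3$, we have $b>4-n$, which means $2-b<\omega$. So we can choose $\sigma>0$ with $a:=(2-b)_++(2n-2)\sigma<\omega$. In particular $\sigma<\frac1{2n-2}\le\frac14$. By \eqref{pw},
\[
Y\le C+C\Lambda^{\sigma/2}\int r^{-a}M_r=C+C\Lambda^{\sigma/2}\Big(R^{-a}m+a\int r^{-a-1}M\Big),
\]
and \eqref{Y} follows.
\end{proof}

The central estimate concerns the weighted free energy
\[
\F:=\int r^{b+n-1}(u\ln u-u)+\int r^b\Big(\frac12r^{n-1}z_r^2+Mz_r\Big)-R^bm\,z(R,t).
\]

\begin{lem}\label{energy}
In $(0,T)$,
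\begin{equation}\label{dF}
\F'+c\Lambda\le C\Big(\frac1t+\phi+Y\Big).
\end{equation}
Furthermore, $-C\le\F\le C(\eta)\Lambda^\eta$ for every $\eta>\frac{n-2}{2n-2}$.
\end{lem}
\begin{proof}
We differentiate the three terms of $\F$, using \eqref{rad} and $z_t=h-z$:
\begin{align*}
\ddt\int r^{b+n-1}(u\ln u-u)&=-\int r^bJ\frac{u_r}u-b\int r^{b-1}J\ln u+\int r^{b+n-1}f\ln u,\\
\ddt\int r^b\Big(\frac12r^{n-1}z_r^2+Mz_r\Big)&=\int r^bPh_r-\int r^bPz_r+\int r^b(J+F)z_r,\\
-\ddt\big(R^bm\,z(R,t)\big)&=-R^bm\,h(R,t)+R^b\big(m-F(R,t)\big)z(R,t).
\end{align*}
Since $P_r=r^{n-1}h$, two integrations by parts give
\begin{align*}
\int r^bPh_r&=R^bm\,h(R,t)-D_2-b\int r^{b-n}PP_r\\
&=R^bm\,h(R,t)-D_2-\frac b2R^{b-n}m^2-\frac{b(n-b)}2D_3.
\end{align*}
The terms containing $h(R,t)$ cancel in the sum. By \eqref{radbasic}, $-\int r^bPz_r\le-\int r^bMz_r\le C$, and the terms containing $F$ are at most $C\phi$. As $\frac{u_r}u-z_r=\frac J{r^{n-1}u}+y_r$, we arrive at
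\[
\F'+D_1+D_2+\frac{b(n-b)}2D_3\le-\int r^bJy_r-b\int r^{b-1}J\ln u+\int r^{b+n-1}f\ln u+C(1+\phi).
\]
By Young's inequality, the first two terms on the right are together at most
\[
\frac12D_1+\int r^{b+n-1}uy_r^2+b^2\int r^{b+n-3}u\ln^2u\le\frac12D_1+\frac Ct+CY.
\]
We have $f\le Cu$ everywhere and $|f|\le Cu$ where $u\le1$, so $f\ln u\le C(1+u^{1+\sigma})$. This proves \eqref{dF}.

The lower bound for $\F$ follows from \eqref{radbasic} and $u\ln u-u\ge-1$. For the upper bound, \eqref{pw}, $(2n-2)\sigma<b$ and $\eta>\frac14$ give
\[
\int r^{b+n-1}u\ln u\le C\int r^{b+n-1}u^{1+\sigma}\le C\Lambda^{\sigma/2}\le C\Lambda^\eta.
\]
Choose $k\in(1,\frac n{n-1})$ so close to $\frac n{n-1}$ that $(n-1)(2-k)\le b$ and $2-k\le2\eta$. Then \eqref{pw} and \eqref{lin} yield
\[
\int r^{b+n-1}z_r^2\le C\sup_r|r^{n-1}z_r|^{2-k}\int r^{n-1}|z_r|^k\le C\Lambda^\eta.
\]
The remaining terms of $\F$ are bounded above by \eqref{radbasic}.
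\end{proof}

Mass near the origin forces the bounded moment $V:=\int r^{b-1}M$ to grow, unless the dissipation is large.

\begin{lem}\label{moment}
In $(0,T)$ we have $V'\ge cX-C(\Lambda+\phi+Y)$.
\end{lem}
\begin{proof}
By \eqref{rad} and $u=r^{1-n}M_r$,
\[
V'=\int r^{b+n-2}u_r-\int r^{b+n-2}uy_r+\int r^{b-1}F+\int r^{b-n}M_rM-\int r^{b-n}M_rP.
\]
The first integral is at least $-(b+n-2)\int r^{b+n-3}u\ge-CY$. Since $b>1$, the next two are bounded in modulus by $Ct^{-1/2}$ and $C\phi$. Finally,
\begin{align*}
\int r^{b-n}M_rM&=\frac12R^{b-n}m^2+\frac{n-b}2X,\\
\int r^{b-n}M_rP&=R^{b-n}m^2-\int r^{b-1}Mh+(n-b)\int r^{b-n-1}MP\le C+CX^{1/2}(D_2+D_3)^{1/2}.
\end{align*}
Young's inequality completes the proof.
\end{proof}

\begin{lem}\label{key}
For every $\delta>\frac{n-2}n$ we have $\iT t^\delta(\Lambda+X)\,\mathrm dt\le C$.
\end{lem}
\begin{proof}
Let $\mathcal G:=\F-c_1V$ with $c_1>0$ small. Lemmas~\ref{energy} and~\ref{moment} give $\mathcal G'+3c_2(\Lambda+X)\le C(\frac1t+\phi+Y)$ for some $c_2>0$. By \eqref{Y} and Young's inequality we can absorb $Y$, so
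\[
\mathcal G'+2c_2(\Lambda+X)\le C\Big(\frac1t+\phi\Big).
\]
Since $\delta>\frac{n-2}n$, there is $\eta\in(\frac{n-2}{2n-2},1)$ with $\frac\eta{1-\eta}<\delta$. As $V\ge0$,
\[
\delta t^{\delta-1}\mathcal G\le Ct^{\delta-1}\Lambda^\eta\le c_2t^\delta\Lambda+Ct^{\delta-\frac1{1-\eta}}.
\]
Hence
\[
(t^\delta\mathcal G)'+c_2t^\delta(\Lambda+X)\le C\big(t^{\delta-1}+t^{\delta-\frac1{1-\eta}}+\phi\big),
\]
and the right-hand side is bounded in $L^1((0,T))$. For fixed $\eps$, $\mathcal G$ is bounded near $t=0$. Since $\mathcal G\ge-C$, integration proves the claim.
\end{proof}

We collect the consequences needed for the limit.

\begin{lem}\label{radcons}
(i) There is $p>1$ such that $(\ue)$ is bounded in $L^p(\Omega\times(0,T))$ for every $T>0$.

(ii) If $n=3$, then $(\nabla\ze)$ is bounded in $L^2(\Omega\times(0,T))$ for every $T>0$.

(iii) The families $(\ue)$ and $(\ve)$ are relatively compact in $C^{2,1}_\loc((\Ob\setminus\{0\})\times(0,\infty))$.
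\end{lem}
\begin{proof}
(i) By \eqref{Y} and Lemma~\ref{key} with $\delta=1$, $\iT t\io u^{1+\sigma}\le C$. Apply \eqref{unweight} with $\theta=\frac13$.

(ii) Take $b=\frac54$ and $\delta\in(\frac13,\frac38)$. Then $X=\int r^{-11/4}M^2$, and H\"older's inequality with $M\le C$ gives $\int r^{-2}M^2\le CX^{8/11}$. Consequently
\[
\iT\!\!\int r^{-2}M^2\le C\Big(\iT t^\delta X\,\mathrm dt\Big)^{8/11}\Big(\iT t^{-8\delta/3}\,\mathrm dt\Big)^{3/11}\le C.
\]
It remains to integrate in time the inequality
\[
\frac12\ddt\int r^2z^2+\int r^2z_r^2\le\int M_rz=m\,z(R,t)-\int Mz_r\le C+\frac12\int r^2z_r^2+\frac12\int r^{-2}M^2.
\]

(iii) Let $\zeta$ be a smooth cutoff with compact support in $(\Ob\setminus\{0\})\times(0,T]$, and let $S(t)$ be the support of $\zeta(\cdot,t)$. On $S(t)$, \eqref{pw} gives $u^2+|\nabla v|^2\le C\Lambda$. For $k\ge3$, testing the first equation with $\zeta^2u^{k-1}$ and using Young's inequality yields
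\[
\ddt\io\zeta^2u^k\le C\io\zeta^2u^k|\nabla v|^2+C\int_{S(t)}u^k\le C\Lambda\Big(\io\zeta^2u^k+\int_{S(t)}u^{k-2}\Big).
\]
By Lemma~\ref{key}, $\Lambda$ is bounded in $L^1((\tau,T))$ for each $\tau>0$. Gr\"onwall's lemma and induction over $k=3,5,\dots$, starting from \eqref{mass}, bound $u$ locally in $L^\infty_tL^k_x$ for all $k<\infty$.

The local interior and boundary estimates of linear parabolic theory \cite[Chapter~IV]{LSU} now bound $v$ locally in $W^{2,1}_k$ for all $k<\infty$. Applied to $u_t=\Delta u-\nabla v\cdot\nabla u-u\Delta v+f$, they do the same for $u$. Local Schauder estimates, first for $v$ and then for $u$, give bounds in $C^{2+\vartheta,1+\vartheta/2}$ for some $\vartheta>0$. The Arzel\`a--Ascoli theorem applies.
\end{proof}

\section{Proofs of Theorems~\ref{T1} and~\ref{T2}}
It remains to show that any superlinear power bound suffices for the passage to the limit.

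\begin{lem}\label{limit}
Assume \eqref{standing}. Suppose that, for some $p>1$, $(\ue)$ is bounded in $L^p(\Omega\times(0,T))$ for every $T>0$. Then, along a sequence $\eps\searrow0$, $(\ue,\ve)$ converges in $L^1_\loc(\Ob\times[0,\infty))$ to a global generalized solution of \eqref{P}.
\end{lem}
\begin{proof}
Fix $T>0$. Unless indicated otherwise, function spaces refer to $\Omega\times(0,T)$. By \eqref{MR}, $(\ze)$ is bounded in $W^{2,1}_p$. Since $e^{\eps\Delta}v_0\to v_0$ in $L^2(\Omega)$, we have $\ye\to y$ and $\nabla\ye\to\nabla y$ in $L^2$. Put $\ell_\eps:=\ln(\ue+1)$. Then $0\le\Psi(\ue)\le\ell_\eps$ and $|\nabla\Psi(\ue)|\le|\nabla\ell_\eps|$. By \eqref{mass}, $(\ell_\eps)$ is bounded in $L^k$ for all $k<\infty$.

Define $\mathcal B_\eps$ like $\mathcal B$, with $\ue,\ye,\ze$ in place of $u,y,z$. Testing the first equation with $\varphi/(\ue+1)$ gives
\begin{equation}\label{loge}
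\io\ell_{\eps t}\varphi=\io\Big(|\nabla\ell_\eps|^2\varphi-\nabla\ell_\eps\cdot\nabla\varphi+\frac{\ue}{\ue+1}\nabla\ve\cdot\nabla\varphi+\frac{f_\eps}{\ue+1}\varphi\Big)-\mathcal B_\eps(\varphi).
\end{equation}
With $\varphi\equiv1$ we obtain
\[
\frac12\|\nabla\ell_\eps\|_{L^2}^2\le\io\ell_\eps(\cdot,T)+\frac12\|\nabla\ye\|_{L^2}^2+\|\ell_\eps\|_{L^{p/(p-1)}}\|\Delta\ze\|_{L^p}+\|f_\eps\|_{L^1}\le C.
\]
Since $W^{n+1,2}(\Omega)\hookrightarrow W^{1,\infty}(\Omega)$, \eqref{loge} now also bounds $(\ell_{\eps t})$ in $L^1((0,T);(W^{n+1,2}(\Omega))^*)$. By the Aubin--Lions lemma \cite[Corollary~4]{S}, $(\ell_\eps)$ is relatively compact in $L^2$.

A diagonal argument and Vitali's theorem yield a sequence $\eps\searrow0$ and nonnegative functions $u,z$ such that, for every $T$ and with $\ell=\ln(u+1)$,
\begin{gather*}
\ue\to u\ \text{ a.e.\ and in }L^1,\qquad\ue(\cdot,t)\to u(\cdot,t)\ \text{ in }L^1(\Omega)\text{ for a.e.\ }t,\\
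\Psi(\ue)\to\Psi(u)\ \text{ and }\ \frac{\ue}{\ue+1}\to\frac u{u+1}\ \text{ in }L^k\text{ for all }k<\infty,\\
\nabla\ell_\eps\rightharpoonup\nabla\ell\ \text{ and }\ \nabla\Psi(\ue)\rightharpoonup\nabla\Psi(u)\ \text{ in }L^2,\qquad\ze\rightharpoonup z\ \text{ in }W^{2,1}_p,\qquad\ze\to z\ \text{ in }L^p.
\end{gather*}
Set $v:=y+z$. These convergences and Fatou's lemma give (a) in Definition~\ref{def}. For (b), we integrate the first equation, drop $-\eps\ue^{n+3}$ and use Fatou's lemma again.

For each $K>0$, the functions $f_\eps/(\ue+1)$ are uniformly bounded on $\{\ue\le K\}$, and by \eqref{mass} their $L^1$ norm on $\{\ue>K\}$ is at most $C/K$. They are thus uniformly integrable, and converge in $L^1$ to their pointwise limit $(\lambda u-\mu u^\kappa)/(u+1)$.

Finally, integrate \eqref{loge} in time for $0\le\varphi\in C_c^\infty(\Ob\times[0,\infty))$ and move the time derivative onto $\varphi$. The term containing $|\nabla\ell_\eps|^2\varphi$ is weakly lower semicontinuous. All other terms converge, by the above and because $\ue(\cdot,0)\to u_0$ in $L^1(\Omega)$. This proves (c).
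\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Lemma~\ref{Lp} with $p=1$ and Lemma~\ref{limit} give a solution. Under either additional assumption, Lemma~\ref{grad} and weak lower semicontinuity show that $\nabla v\in L^2_\loc(\Ob\times[0,\infty))$, so Remark~\ref{same} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Lemma~\ref{radcons}(i) and Lemma~\ref{limit} give a radial solution. By Lemma~\ref{radcons}(iii) it is classical away from the origin for $t>0$. If $n=3$, Lemma~\ref{radcons}(ii) and Remark~\ref{same} show that it is a solution in the sense of \cite{YF}.
\end{proof}

\end{document}
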